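\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact blinking exponents and truncation times in the
multiple recombination center model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the multiple recombination center model of quantum dot blinking in
the limit of many centers, for any fixed ratio of successive switching rates
and with the mean-field interaction included. We prove that the on- and
off-time distributions are power laws and obtain their exponents in closed
form as functions of the threshold. A single flow equation gives the drift of
the exponents at longer times and the truncation times. The solution yields a
sum rule connecting the two exponents. It also shows that the two effective
exponents can lie below 2 together if and only if the interaction makes the
intensity histogram bimodal.
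\end{abstract}
\maketitle

The emission of a single colloidal quantum dot (QD) fluctuates on time scales
from fractions of a millisecond to hours \cite{Nirmal,Busov}. When an intensity
threshold is used to cut the trajectory into bright (on) and dark (off)
periods, their durations follow truncated power laws \cite{Kuno,Shimizu},
\begin{equation}
p_{\rm on/off}(t)\sim t^{-m}\exp(-t/T),
\end{equation}
with reported exponents between 1.2 and 2.0. Frantsuzov, Volk\'an-Kacs\'o and
Jank\'o \cite{FVJ} found that $m$ and $T$ change strongly with the threshold,
even within one trajectory.

Spectral diffusion models can be solved analytically, but their exponent $3/2$
does not depend on the threshold \cite{TM,FM,Busov}. The multiple recombination
center (MRC) model \cite{FVJ} attributes blinking to quenching centers that
switch at widely different rates. It accounts for the threshold dependence, the
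$1/f$ spectrum and the correlations between successive events
\cite{FVJ,VFJ,FVJ13}; see Ref.~\cite{Pod} for a later quantitative model. Its
exponents, however, come from fits to numerically evaluated distributions. We
know of no formula for them, and of no proof that the model has a power law.
The closest rigorous result is due to Muratov and Zuyev \cite{MZ}, who
considered independent unbiased bits with rates $a^i$, $a<1/2$, and the return
to one extreme configuration. They placed the critical moment order of the
return time between $1-\ln2/\ln(1/a)$ and $1-\ln(2-a)/\ln(1/a)$. Here we
determine the exponents of the interacting model at every threshold.

The model has $N$ centers with states $\sigma_i=0$ (inactive) or $1$ (active).
With $M=\sum_i\sigma_i$, the quantum yield is $Y=k_r/(k_r+k_0+kM)$. In suitable
time units the rates of the switches $0\to1$ and $1\to0$ are \cite{FVJ}
\begin{equation}
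\gamma_i^\pm=a^i\exp\{\pm[\alpha(M-N/2)+\beta]\},\quad 0<a<1 .
\end{equation}
For a threshold $y$ the QD is bright when $M\le K$, where
$K=\lfloor(k_r/y-k_r-k_0)/k\rfloor$. We let $N\to\infty$ with $a$, $\beta$ and
$J=\alpha N\ge0$ fixed and $K/N\to\kappa\in(0,1)$. Raising $y$ lowers $\kappa$.
Off-times follow from on-times by the substitution $\kappa\to1-\kappa$,
$\beta\to-\beta$.

The rates satisfy detailed balance with respect to
$\pi(\sigma)\propto e^{NU(M/N)}$, where $U(\xi)=J(\xi-\frac12)^2+2\beta\xi$.
We put $L=\ln(1/a)$ and
\begin{align*}
q(\xi)&=[1+e^{-U'(\xi)}]^{-1},\\
h(z)&=z\ln z+(1-z)\ln(1-z),\\
D(z|x)&=h(z)-h(x)-h'(x)(z-x).
\end{align*}
Thus $q$ is the activation probability in the mean field and $D$ is the
relative entropy. Let $v(x)$ be the largest $z\le1$ with $D(z|x)\le L$. This
function is nondecreasing, locally Lipschitz and larger than $x$, and it equals
1 for $x\ge a$.

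Our first result is that $p_{\rm on}(t)=t^{-m_{\rm on}+o(1)}$ whenever
$t\to\infty$ with $\ln t=o(N)$, where
\begin{equation}
m_{\rm on}=1+\frac1L\min_{v\le z\le1}
\big\{D(z|\kappa)+|D(z|q)-L|\big\}.
\label{eq:m}
\end{equation}
Here $q=q(\kappa)$ and $v=v(q)$. Put
$Z=\sqrt{\kappa q}+\sqrt{(1-\kappa)(1-q)}$ and $z_*=\sqrt{\kappa q}/Z$. Since
$D(z|\kappa)+D(z|q)=2D(z|z_*)-2\ln Z$, the minimum is explicit:
\begin{equation}
m_{\rm on}=
\begin{cases}
2-\ln(\kappa/q)/L, & q\ge a,\\
1+D(v|\kappa)/L, & q<a,\ z_*\le v,\\
-2\ln Z/L, & q<a,\ z_*>v .
\end{cases}
\label{eq:cases}
\end{equation}

At longer times the exponent drifts. Let $0\le s<s_m\equiv\min(1,2/J)$ and
$0\le u\le1$, and define $x(u,G)$ and $\rho(u,G)$ by
\begin{equation}
x=q(\kappa-sG+sux),\qquad \rho=\frac{\kappa-sG}{1-su}.
\label{eq:x}
\end{equation}
The first equation has a unique smooth solution because $q'\le J/2$. For
$0\le\zeta\le1$, let $G_\zeta(u)$ solve the flow equation
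\begin{equation}
G_\zeta'=z_\zeta\equiv\max\{\zeta,v(x)\},\qquad G_\zeta(0)=0 .
\label{eq:flow}
\end{equation}
Our general result is the following. If $t\to\infty$ with $\ln t/(NL)\to s$,
and $sG_0(1)<\kappa$, then $-\ln p_{\rm on}(t)/\ln t$ converges to the
effective exponent
\begin{equation}
\bar m_{\rm on}(s)=1+\frac1L\min_\zeta\int_0^1\!
\big\{D(z_\zeta|\rho)+|D(z_\zeta|x)-L|\big\}du .
\label{eq:main}
\end{equation}
Here $x$ and $\rho$ are evaluated along $G_\zeta$, and $D=\infty$ for
$\rho\notin[0,1]$. At $s=0$ they are constant and we recover Eq.~(\ref{eq:m}).

The same flow gives the truncation time $T_{\rm on}$, defined as the decay time
of the final exponential tail. The function $\mu(s)=\kappa-sG_0(1)$ satisfies
\begin{equation}
d\mu/ds=-v(x),\quad x=q(\mu+sx),\quad \mu(0)=\kappa .
\label{eq:mu}
\end{equation}
If it vanishes at some $s_*<s_m$, then
\begin{equation}
\ln T_{\rm on}=NLs_*+o(N).
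\label{eq:T}
\end{equation}

Several ingredients have counterparts elsewhere. The function $v$ is the speed
of a branching random walk \cite{Biggins}, and the last change of regime in
Eq.~(\ref{eq:cases}) resembles the freezing of $1/f$ noise \cite{FLR}.
Optimization under a local speed constraint is familiar from generalized random
energy models and inhomogeneous branching walks \cite{BK,Mallein}. The block
and path estimates used below are standard tools for reversible chains
\cite{DS,BBI}.

Let us now prove Eqs.~(\ref{eq:main}) and (\ref{eq:T}). Throughout, $c$ and $C$
are positive constants; all rates lie between $ca^i$ and $Ca^i$. Let $\hat W$
be the generator restricted to the bright states, $b(\sigma)$ the rate of jumps
from a bright $\sigma$ to dark states, and $\tau$ the first time at which the
QD is dark. By detailed balance, the standard dwell-time formula
\cite{Rice,FVJ} reads
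\[
p_{\rm on}(t)=\langle b,e^{t\hat W}b\rangle/\nu,\qquad
\nu=\langle 1,b\rangle ,
\]
where the scalar product has weight $\pi$. The crossing rate $\nu$ is within
constant factors of $\pi(M=K)$. Since $\hat W$ is self-adjoint, $p_{\rm on}$ is
a positive combination of decaying exponentials. By the Perron--Frobenius
theorem the slowest mode is present, so $1/T_{\rm on}$ is the lowest eigenvalue
of $-\hat W$.

The function $e^{t\hat W}b(\sigma)$ is the density of $\tau$ for the initial
state $\sigma$. Hence
\[
Q\equiv\sum_\sigma\pi(\sigma)P_\sigma(t_1<\tau\le t_2)^2
=\nu\!\int_{t_1}^{t_2}\!\!\!\int_{t_1}^{t_2}\!p_{\rm on}(t+t')\,dt\,dt' ,
\]
and, as $p_{\rm on}$ decreases,
\begin{equation}
p_{\rm on}(2t_2)\le\frac{Q}{\nu(t_2-t_1)^2}\le p_{\rm on}(2t_1).
\label{eq:Q}
\end{equation}
It therefore suffices to estimate exit probabilities from equilibrium
configurations.

Let $n\to\infty$ with $n/N\to s$. We call the first $n$ centers fast and the
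others slow, and define the margin $g$ by $gn=K-\sum_{i>n}\sigma_i$. The QD is
dark when more than $gn$ fast centers are active. Configurations with a common
margin form a sector. Changing $M$ from $K$ to $K+wn$, with $w$ bounded,
changes $NU$ by $nV(w)+o(n)$, where $V(w)=U'(\kappa)w+Jsw^2$. The fastest $un$
centers, when left a margin $G$, thus have free energy $n\phi$ with
\[
\phi(u,G)=\min_x\,[\,u\,h(x)-V(ux-G)\,].
\]
The bracket is strictly convex for $u>0$ since $sJ<2$. Its minimizer is the
function $x(u,G)$ of Eq.~(\ref{eq:x}).

A profile is a function $0\le z(u)\le1$ that gives the active fraction near the
index $un$. It leaves the margins $G(u)=g-\int_u^1z$, and along it
$d\phi/du=h(z)-D(z|x)$. By Stirling's formula, the probability within the
sector that the fast centers above $un$ follow a given step profile is
$e^{-nF(u)+o(n)}$, where
\begin{align}
F(u)&=\int_u^1h(z)\,du'+\phi(u,G(u))-\phi(1,g)\nonumber\\
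&=\int_u^1D(z|x)\,du' .
\label{eq:F}
\end{align}
Similarly, the sector itself has probability $\nu e^{n\Omega(g)+o(n)}$,
uniformly for bounded $g$, with
\[
\Omega(g)=s^{-1}[h(\kappa)-(1-s)h(\rho(1,g))]-\phi(1,g).
\]
The first term comes from the ratio $\binom{N-n}{K-gn}/\binom NK$. At $s=0$ it
is replaced by its limit $g\ln\kappa+(1-g)\ln(1-\kappa)$, as one sees by
writing the ratio as a product of $O(n)$ factors. Only admissible margins,
those with $0\le\rho(1,g)\le1$, occur in the limit. Differentiation along any
profile with $G(0)=0$ gives
\begin{equation}
\Omega(g)=\int_0^1[D(z|x)-D(z|\rho)]\,du .
\label{eq:Omega}
\end{equation}

Switching a center of index $un$ takes a time of order $e^{nLu}$. We
accordingly assign to a profile the barrier
\[
B[z]=\max_u\,[F(u)+Lu]\ge L .
\]
As $\zeta$ runs from 0 to 1, $G_\zeta(1)$ covers the interval $[G_0(1),1]$. We
claim that, among the profiles with margin $g=G_\zeta(1)$ and $G(0)\le0$, the
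barrier is smallest for $z_\zeta$, and that
\begin{equation}
B[z_\zeta]=L+\Gamma(g),\quad
\Gamma(g)=\int_0^1[D(z_\zeta|x)-L]_+\,du .
\label{eq:Gamma}
\end{equation}
Here $[\,\cdot\,]_+$ is the positive part.

Along the flow, the total active fraction $\xi=\kappa-sG_\zeta+sux$ obeys
\begin{equation}
[1-su\,q'(\xi)]\,\xi'=-s(z_\zeta-x)\le0 .
\label{eq:xi}
\end{equation}
Thus $x$ and $z_\zeta$ are nonincreasing. Consequently there is a point $u_0$
such that $G_\zeta=G_0$ and $D(z_\zeta|x)\le L$ before it, while
$z_\zeta=\zeta$ and $D(z_\zeta|x)>L$ after it. This proves
Eq.~(\ref{eq:Gamma}), with the maximum in $B$ attained at $u_0$. It also shows
that $\Gamma(g)>0$ exactly when $g>G_0(1)$.

Minimality needs a proof only in that case. Take any competing profile, and let
$u_1$ be the largest $u$ at which $G(u)=G_0(u)$.

If $u_1\ge u_0$, replace $z$ by $z_0$ on $[u_0,u_1]$. Since $D(z_0|x)\le L$,
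the new value of $F(u_0)+Lu_0$ is at most $F(u_1)+Lu_1$. On $[u_0,1]$ the new
margin curve has the same end points as $G_\zeta$, which is linear there.
Jensen's inequality, applied to the first line of Eq.~(\ref{eq:F}), gives
$F(u_1)+Lu_1\ge L+\Gamma(g)$.

If $u_1<u_0$, then $z_0<1$ on $(u_1,u_0]$. Otherwise $G_0$ would have slope 1
just after $u_1$, and $G$ could not rise above it. Hence $D(z_0|x)=L$ on this
interval, and $z_\zeta$ attains its barrier at $u_1$ too. Replace $z$ on
$[u_0,1]$ by its mean, which does not increase $F(u_1)$. Now $G\ge G_\zeta$ on
$[u_1,1]$, with equality at both ends, and $z_\zeta$ is nonincreasing. Under
these conditions the majorization inequality \cite{HLP} states that
$\int_{u_1}^1h(z)\ge\int_{u_1}^1h(z_\zeta)$ for convex $h$. Again
$F(u_1)+Lu_1\ge L+\Gamma(g)$, and the claim follows. In particular $\Gamma$
depends only on $g$, and it is continuous because the flow is continuous in
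$\zeta$.

We next freeze the slow centers and study the fast ones, whose equilibrium
distribution is $\pi_g$. Give each center Poisson clocks of rate $Ca^i$ for up
and down moves, and accept the moves using shared random numbers. Since
$\gamma_i^+$ increases and $\gamma_i^-$ decreases with $M$, this coupling
preserves the order of configurations, and a smaller margin produces more
active centers. The exit probabilities are therefore monotone in $g$. By
comparison with a finite grid of margins, the estimates below are uniform
in $g$.

The Dirichlet form of the frozen system is
\[
{\cal E}(f)=\sum_\sigma\sum_{i\le n:\,\sigma_i=0}
\pi_g(\sigma)\gamma_i^+[f(\sigma^i)-f(\sigma)]^2 ,
\]
where $\sigma^i$ has center $i$ switched. It is at least $ca^n$ times the form
of the unit-rate heat-bath dynamics. In that dynamics one center changes the
activation probability of another by at most $J/(2N)$. The mean Hamming
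distance between coupled copies thus contracts at a rate of at least
$1-nJ/(2N)$, and such a rate bounds the spectral gap from below \cite{LP}.
Hence
\begin{equation}
{\rm Var}\,f\le Ca^{-n}{\cal E}(f).
\label{eq:gap}
\end{equation}
As $\min\pi_g\ge e^{-Cn}$, the distribution from any initial state is within a
factor 2 of $\pi_g$ after a time $\frac12a^{-(1+\epsilon)n}$, for fixed
$\epsilon>0$ and large $n$.

Let $\lambda_g$ be the minimum of ${\cal E}(f)/\|f\|^2$ over functions that
vanish on dark states. In equilibrium, $P(\tau>t)\le e^{-\lambda_gt}$. For any
profile with $G(0)=0$, we claim that
\begin{equation}
\lambda_g\ge e^{-nB[z]-o(n)}\quad\text{if } g<G(1).
\label{eq:lower}
\end{equation}
Divide the fast centers into $\ell$ consecutive blocks of nearly equal size. A
cell ${\cal C}$ is a set of configurations with given numbers of active centers
in the blocks. On each cell $\pi_g$ is uniform; let $\bar f({\cal C})$ be the
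mean of $f$ there. Suppose that ${\cal C}'$ has one more active center than
${\cal C}$ in block $j$. A uniformly chosen transition between these cells has
uniformly distributed end points, so Jensen's inequality gives
\[
{\cal E}(f)\ge c\,a^{jn/\ell}\pi_g({\cal C})
[\bar f({\cal C})-\bar f({\cal C}')]^2 .
\]

By monotonicity we may take $g=G(1)-O(\ell/n)$, with the shift large enough to
absorb rounding. Let ${\cal C}_j$ be the cell that follows the block averages
of $z$ above $u=j/\ell$ and has the constant fraction $x(u,G(u))$ below. Its
probability is at least $e^{-nF(u)-o(n)}$. Thus
$\pi_g({\cal C}_\ell)=e^{-o(n)}$, while ${\cal C}_0$ is dark. We pass from
${\cal C}_j$ to ${\cal C}_{j-1}$ one center at a time. This involves only the
first $j$ blocks and $O(n/\ell)$ steps. By continuity of $h$ and $V$, it
changes $n^{-1}\ln\pi_g$ by at most $\delta_\ell+o(1)$, where
$\delta_\ell\to0$ as $\ell\to\infty$. Summing over the $O(n)$ steps of the
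path gives
\[
\bar f({\cal C}_\ell)^2\le e^{n(B[z]+\delta_\ell)+o(n)}{\cal E}(f).
\]
Moreover,
$\|f\|^2\le2\bar f({\cal C}_\ell)^2+3\,{\rm Var}f/\pi_g({\cal C}_\ell)$.
Using Eq.~(\ref{eq:gap}) and letting $\ell\to\infty$ proves
Eq.~(\ref{eq:lower}).

The complementary estimate, for the frozen system started in equilibrium, is
\begin{equation}
P(\tau\le t)\le t\,e^{-n[L+\Gamma(g)]+o(n)},\qquad t\ge a^{-n}.
\label{eq:upper}
\end{equation}
To prove it, fix a dark cell and a value $u=j/\ell$. Consider the set of
configurations whose block counts above $u$ agree with this cell. Its
probability is $e^{-nF(u)+o(n)}$. The set can be entered or left only by
switching a center with index above $un$. By stationarity, the probability of
visiting it before time $t$ is at most $(1+Cta^{un})e^{-nF(u)+o(n)}$.

Since $ta^{un}\ge1$, the best choice of $j$ bounds the probability of visiting
the cell by $t\,e^{-nB[z]+O(n/\ell)+o(n)}$. There are at most $(n+1)^\ell$
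cells, and each dark one has $G(0)\le0$. Minimality of $z_\zeta$ and the limit
$\ell\to\infty$ give Eq.~(\ref{eq:upper}). The bound remains valid if we set
$\Gamma=0$ below $G_0(1)$ and $\Gamma=\Gamma(1)$ above 1. For $g>1$ the frozen
system cannot become dark at all.

We now release the slow centers. Up to a time $Ca^{-(1+\epsilon)n}$, the clocks
of all centers above $(1+\epsilon)n$ ring a Poisson number of times with
bounded mean. The probability of $j$ or more rings is at most $C^j/j!$. Call a
quantity negligible if it decays faster than every exponential in $n$. Apart
from an event of negligible probability, fewer than $2\epsilon n$ slow centers
switch. The true value of $M$ then lies between those of the two frozen systems
with margins $g\pm2\epsilon$ and the same initial fast configuration.

With these estimates we can show that, for $\ln t=nL+O(1)$,
\begin{equation}
\ln[t^2p_{\rm on}(t)]=n\max_g\,[\Omega(g)-2\Gamma(g)]+o(n),
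\label{eq:final}
\end{equation}
where $g$ runs over the admissible part of $[G_0(1),1]$. That part is nonempty
when $sG_0(1)<\kappa$. Substituting Eqs.~(\ref{eq:Omega}) and (\ref{eq:Gamma})
in Eq.~(\ref{eq:final}) gives exactly Eq.~(\ref{eq:main}).

For the upper bound, use Eq.~(\ref{eq:Q}) with $t_1=a^{-(1+\epsilon)n}$ and
$t_2=2t_1$. The sectors that contain bright states are of three kinds.

(i) If $g<G_0(1)-3\epsilon$, then Eq.~(\ref{eq:lower}) with $z=z_0$ gives
$\lambda_{g+2\epsilon}t_1\ge e^{\epsilon Ln-o(n)}$. Survival in that frozen
system has probability at most $e^{Cn}e^{-\lambda_{g+2\epsilon}t_1}$ from any
initial state. Thus $P_\sigma(\tau>t_1)$ is negligible, and the total weight of
these sectors is at most $\nu e^{Cn}$.

(ii) If $g>1+3\epsilon$, an exit requires at least $j=(g-1-\epsilon)n$ rings
above the index $(1+\epsilon)n$. The binomial ratio bounds the weight of the
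sector by $\nu e^{Cgn}$. The sum of $e^{Cgn}C^j/j!$ over these sectors is
negligible.

(iii) In the remaining sectors, an exit in $(t_1,t_2]$ requires the frozen
system with margin $g-2\epsilon$ to be dark in this interval, up to a
negligible event. That system has equilibrated by the time $t_1$. By
Eq.~(\ref{eq:upper}), for every $\sigma$ in the sector,
\[
P_\sigma(t_1<\tau\le t_2)\le
e^{-n[\Gamma(g-2\epsilon)-\epsilon L]+o(n)} .
\]
There are $O(n)$ such sectors. To reach a prescribed time $t$ we choose $n$
with $4t_1\le t\le Ct_1$, which replaces $s$ by $s/(1+\epsilon)$. The flow and
$\Omega$ are continuous in $s$, and admissibility is a closed condition.
Letting $\epsilon\to0$ gives the upper bound in Eq.~(\ref{eq:final}).

For the lower bound, take an admissible $g_1=G_\zeta(1)$. By continuity we may
assume that $0<\rho(1,g_1)<1$. Put $x_1=x(1,g_1)$ and $g=g_1+\delta x_1/2$,
with $0<\epsilon\ll\delta\ll1$. Let $A$ be the part of the sector $g$ in which
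all centers with $n<i\le n'=(1+\delta)n$ are inactive. Then
\[
\pi(A)\ge\nu\,e^{n[\Omega(g_1)-O(\delta)]}.
\]
We choose $t_1=a^{-n}$ and $t_2=a^{-(1+\epsilon)n'}$.

Given $A$, the first $n$ centers are in equilibrium, and $g-2\epsilon>g_1$.
Equation~(\ref{eq:upper}) and monotonicity show that $P(\tau\le t_1|A)$ is at
most $e^{-n\Gamma(g_1)+o(n)}$. It also tends to zero when $\Gamma(g_1)=0$,
because $g-2\epsilon>G_0(1)$.

To estimate exits before $t_2$, regard the first $n'$ centers as fast. In units
of $n$ the margin is still $g$. Extend $z_\zeta$ to $[1,1+\delta]$ by the
constant $x_1$. On the extension $x=x_1$, so it adds nothing to $F$. The
extended profile has barrier $\max\{L+\Gamma(g_1),L(1+\delta)\}$. Its margin
$g_1+\delta x_1$ exceeds $g$ by more than the allowance for slow switches.
Allow a time $t_2/2$ for equilibration and apply Eq.~(\ref{eq:lower}) to the
remaining time. This gives
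\[
P(\tau\le t_2|A)\ge c\,e^{-n[\Gamma(g_1)-L\delta]_+}.
\]
The right side dominates $P(\tau\le t_1|A)$, whether or not $\Gamma(g_1)$
vanishes. By the Cauchy--Schwarz inequality,
$Q\ge c\,\pi(A)e^{-2n\Gamma(g_1)}$. Equation~(\ref{eq:Q}) and the limit
$\delta\to0$ complete the proof of Eq.~(\ref{eq:final}).

Equation~(\ref{eq:T}) now follows. For $s<s_*$, $p_{\rm on}(t)$ is bounded
below by a power of $t$, whereas $p_{\rm on}(t)\le Ce^{-t/T_{\rm on}}$. Hence
$T_{\rm on}\ge ct/\ln t$. For $s_*<s<s_m$, every margin satisfies
$g\le K/n\to\kappa/s<G_0(1)$. For small $\epsilon$ all sectors are then of kind
(i), so that $\max_\sigma P_\sigma(\tau>t_1)\le1/2$ and
$T_{\rm on}\le t_1/\ln2$. Letting $s\to s_*$ from both sides and
$\epsilon\to0$ proves Eq.~(\ref{eq:T}).

The solution explains the trends reported in Ref.~\cite{FVJ}. Solutions of
Eq.~(\ref{eq:mu}) cannot cross, so $s_*$ increases with $\kappa$. Raising the
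threshold therefore shortens $T_{\rm on}$ and lengthens $T_{\rm off}$. For
independent centers with $\kappa<v$ we obtain simply
$T_{\rm on}=a^{-K/v}e^{o(N)}$.

For independent centers with $a\le q\le1-a$, Eq.~(\ref{eq:cases}) shows that
$m_{\rm on}$ rises and $m_{\rm off}$ falls with the threshold, as was found
numerically. The formal limit $\kappa\to1$ at $q=1/2$ gives
$m_{\rm on}-1=1-\ln2/L$, the lower end of the interval of Ref.~\cite{MZ}. The
interaction makes $q$ depend on the threshold and can destroy the monotonicity.
Substituting the parameters of Ref.~\cite{FVJ} ($a=10^{-1/2}$, $J=2.7$,
$\beta=-0.13$) in Eq.~(\ref{eq:cases}) gives $m_{\rm on}\approx1.88$, $1.72$
and $1.88$ at $\kappa=0.1$, $0.3$ and $0.5$. The on-time exponent thus passes
through a minimum, as the measured one does.

Whenever $a\le q(\kappa)\le1-a$, Eq.~(\ref{eq:cases}) can be inverted:
$q=\kappa a^{2-m_{\rm on}}$ and $1-q=(1-\kappa)a^{2-m_{\rm off}}$. Adding these
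relations gives a sum rule that contains neither the interaction nor the bias,
\begin{equation}
\kappa\,a^{2-m_{\rm on}}+(1-\kappa)\,a^{2-m_{\rm off}}=1 .
\label{eq:sum}
\end{equation}
The two parameters can also be read from the exponents, since
$\ln[q/(1-q)]=2J(\kappa-\frac12)+2\beta$.

Finally, we ask when both exponents can be below 2, as they often are in
experiment. Along the flow, Eq.~(\ref{eq:x}) gives
\[
\rho-x=[\xi-q(\xi)]/(1-su).
\]
If $\rho\le x$, then $D(z_\zeta|\rho)\ge D(z_\zeta|x)$, and the integrand in
Eq.~(\ref{eq:main}) is at least $L$. At $s=0$ this shows that $m_{\rm on}\ge2$
for $\kappa\le q(\kappa)$. By symmetry $m_{\rm off}\ge2$ in the opposite case.
In this limit, two exponents below 2 can therefore arise only as effective
exponents, at $s>0$.

The equilibrium histogram of $\xi=M/N$ is proportional to
$e^{-N[h(\xi)-U(\xi)]+o(N)}$, and $(h-U)'$ has the sign of $\xi-q(\xi)$.
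Suppose that $h-U$ has a single minimum $\xi_0$. For $\kappa\le\xi_0$,
Eq.~(\ref{eq:xi}) keeps $\xi\le\xi_0$, so $\rho\le x$ and
$\bar m_{\rm on}(s)\ge2$ throughout the range of Eq.~(\ref{eq:main}). For
$\kappa\ge\xi_0$ the same holds for $\bar m_{\rm off}$.

Suppose instead that $h-U$ has two minima, which requires $J>2$, and place
$\kappa$ at the maximum between them. For small $s>0$ and $u>0$, the flow with
$\zeta=0$ has $\xi$ slightly below $\kappa$, so that $x<\rho<v(x)$. The
integrand equals $L-D(v|x)+D(v|\rho)<L$. Hence $\bar m_{\rm on}(s)<2$, and by
symmetry $\bar m_{\rm off}(s)<2$. Some threshold gives two effective exponents
below 2 if and only if the histogram is bimodal in this sense.

These results are asymptotic in $N$ and $t$, and we have not bounded the
corrections. For a QD with about ten centers they are a qualitative guide.
Like the theoretical distributions of Ref.~\cite{FVJ}, they refer to equal
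trapping rates and to the trajectory without binning or shot noise.
Equations~(\ref{eq:m}) and (\ref{eq:cases}) hold for all $J\ge0$.
Equations~(\ref{eq:main}) and (\ref{eq:T}) do not cover $s\ge s_m$, where the
fast centers can become bistable or all centers are fast.

In conclusion, for the interacting MRC model with many centers we have derived:
(1) power-law on- and off-time distributions, with closed-form exponents at
every threshold;
(2) the drift of these exponents at exponentially long times;
(3) the truncation times and their monotonic threshold dependence;
(4) a sum rule between the exponents, and formulas that recover the interaction
and the bias from them;
(5) the equivalence between a bimodal intensity histogram and the existence of
a threshold at which both effective exponents are below 2.

\end{document}
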